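\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf ac hopping conduction at extreme disorder is independent of the
barrier distribution, and is not confined to the minimum spanning tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
The universality of ac conduction in the random barrier model has been
attributed to transport on the minimum spanning tree. We show that the tree
carries no dc current, and that its high-frequency response is governed by the
gyration radius of percolation clusters. We then prove, in every dimension
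$d\ge2$, that the low-temperature conductivity depends on the barrier
distribution only through the threshold energy and the density at that energy.
The relative error is a power of the temperature, uniformly from zero frequency
to far above the onset of dispersion. The proof uses two recent theorems of
Feng on percolation.

\bigskip
\bigskip

Sahimi [1] reconsidered two properties of the random barrier model that
Schr{\o}der and Dyre (SD) [2] had found in simulations. (1) At low temperature
$\tilde\sigma=\sigma(\omega)/\sigma(0)$, plotted against a rescaled frequency
$\tilde\omega$, does not depend on the distribution of the barriers. (2) The
resulting curve is fitted well by
\begin{equation}\label{SD}
\ln\tilde\sigma=(i\tilde\omega/\tilde\sigma)^{d_f/2}.
\end{equation}
SD took $d_f=4/3$, the harmonic dimension of critical percolation. Sahimi placed
the current on the minimum spanning tree (MST), the object built by invasion
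percolation, and proposed $d_f\simeq1.22$ and $1.37$ in two and three dimensions.
He ascribed the first property to the fact that the tree depends only on the
ranking of the barriers.

These arguments are heuristic, and recent work on the model [3] still relies on
simulations and approximations. At zero frequency, critical path analysis
predicts an Arrhenius law with a power-law prefactor [4]. The rigorous versions
known to us, such as [5] for variable-range hopping, fix the exponential order
of the conductivity. Universality requires control within a factor $1+o(1)$.

The present note (1) shows that the MST fails at low frequency, (2) identifies
the geometric quantity that governs both the tree and the full lattice at high
frequency, and (3) proves that the conductivity curve is independent of the
barrier distribution. The last statement, Theorem 2, is the main result.

Give each bond $e$ of $\mathbb Z^d$, $d\ge2$, an independent label $U_e$, uniform
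on $(0,1)$, and a barrier $E(U_e)\ge0$, with $E$ nondecreasing. A bond is
$p$-open if $U_e\le p$. Let $p_c$ be the percolation threshold. We assume that,
for some $g>0$ and $0<\alpha\le1$,
\begin{equation}\label{hyp}
E(u)=E_c+(u-p_c)/g+O(|u-p_c|^{1+\alpha})\qquad(u\to p_c).
\end{equation}
This holds if the barrier density is H\"older continuous near the threshold
energy $E_c$ and equals $g$ there. At inverse temperature $\beta$ put
$b=\beta/g$, and measure rates and frequencies in units of $e^{-\beta E_c}$. The
rate of $e$ is then $c_e=c(U_e)$, with the {\it profile}
$c(u)=e^{-\beta[E(u)-E_c]}$. Uniform barriers give $c(u)=e^{b(p_c-u)}$, and we
denote their conductivity by $\Sigma_b$.

Up to the Nernst--Einstein factor, the conductivity at Laplace frequency $s\ge0$
is [6]
\begin{equation}\label{var}
\sigma(s)=\sigma[c](s)=\inf_\phi\E\Big[\sum_{j=1}^d c_{0e_j}(\nabla_j\psi)^2
+s\phi(0)^2\Big],\qquad \psi(x)=x_1+\phi(x).
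\end{equation}
Here $\nabla_j\psi=\psi(e_j)-\psi(0)$, and $\phi$ runs over stationary
square-integrable fields. Thus $\sigma$ increases with $c$ and $s$, and
$\sigma[tc]\le t\sigma[c]$ for $t\ge1$. Every trial field satisfies
\begin{equation}\label{grad}
\sum_j\E(\nabla_j\psi)^2\le1+4d\,\E\phi(0)^2 .
\end{equation}
For $s>0$ the currents $J_{xy}=c_{xy}[\psi(x)-\psi(y)]$ of the minimizer obey
\begin{equation}\label{kir}
\sum_yJ_{xy}=-s\phi(x).
\end{equation}
Hence $\sigma(s)=\E J_{e_10}$ and, by the maximum principle,
$|\phi|\le(\sup c)/s$. The spectral theorem gives a finite positive measure $\mu$
on $(0,\infty)$ with
\begin{equation}\label{spec}
\sigma(s)=\sigma(0)+\int\frac{s}{s+\lambda}\,\mu(d\lambda),
\end{equation}
which continues $\sigma$ to the physical frequencies $s=i\omega$.

We write $|x|$ for the maximum norm, $B_n(x)$ for the corresponding ball,
$B_n=B_n(0)$, and ${\cal E}(w;V)=\sum_{e\subset V}c_e(\nabla_ew)^2$. Let
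$\pi_p(n)$ be the probability that a $p$-open path joins $0$ to $\partial B_n$,
and let $\theta(p)=\lim_n\pi_p(n)$. Constants $C$ depend only on $d$ and may
change from line to line. The parameter $b$ is always large, depending on $E$.

We use two theorems from a preprint of Feng [7]. The first was also announced by
Demin [8].

\medskip
\noindent(F1) There is $\vartheta>0$ with $\pi_{p_c}(n)\le Cn^{-\vartheta}$.

\smallskip
\noindent(F2) Take a finite graph whose bonds are open independently, with
arbitrary probabilities. For a site $o$ and sets $X\not\ni o$ and $Z$, one has
$\Pp(o\ncon Z\mid o\con X)\le\max_\Gamma\Pp(\Gamma\ncon Z)^{1/3}$. The maximum is
over fixed, not necessarily open, self-avoiding paths from $o$ to $X$.
\medskip

We also use three classical facts [9]: the FKG inequality, the bound
$\theta(p)\ge(p-p_c)/C$, and Menshikov's inequality
\[
\pi_p(n)\le\exp\Big[1-\frac{(p_c-p)\,n}{C\sum_{t=0}^n\pi_{p_c}(t)}\Big]\qquad(p<p_c).
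\]
With (F1), the last of these gives $A=A(d)\ge1$ such that, for
$0<\epsilon\le1/2$,
\begin{equation}\label{sub}
\pi_p(n)\le\exp(-n^{1/A})\qquad(p\le p_c-\epsilon,\ n\ge\epsilon^{-A}).
\end{equation}

We begin with the tree. On the infinite lattice the MST is the union of the
invasion trees grown from all sites. Define $\sigma_{\rm MST}$ by \eqref{var},
with $c_e=0$ off the tree. For $p<p_c$ let $\cal K$ be the $p$-open cluster of the
origin and $\bar x_1$ the mean of $x_1$ over it. Its mean squared gyration radius
along the field is
\[
G(p)=\E\Big[|{\cal K}|^{-1}\sum_{x\in\cal K}(x_1-\bar x_1)^2\Big].
\]

\stmt{Theorem 1}{{\rm(i)} At every temperature, $\sigma_{\rm MST}(s)\to0$ as
$s\downarrow0$.

{\rm(ii)} Fix $0<\eta<1$ and put $p_\pm=p_c-(1\mp\eta)(\ln s)/b$. If $b\to\infty$
with $s$ real and $\ln b\ll\ln s\ll b$, then
\[
[1-o(1)]\,G(p_-)\le\sigma_{\rm MST}(s)/s\le\sigma(s)/s\le[1+o(1)]\,G(p_+).
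\]}

\pf (i) By (F1), $\theta(p_c)=0$. Lyons, Peres and Schramm [10] proved that every
component of the MST then has one end. So each tree bond cuts off a finite set
$V$, and by \eqref{kir} its current is at most $\sum_{x\in V}s|\phi(x)|$. This
tends to zero in probability, because $\E(s\phi)^2\le s\sup c$. The currents are
bounded in $L^2$ by $\sup c$, so their mean also tends to zero.

(ii) We have $c(p_\pm)=s^{1\mp\eta+o(1)}$ by \eqref{hyp}, and $G(p_\pm)\ge1/C$. For
the upper bound take $\psi=\bar x_1$ on each $p_+$-open cluster. Then
$\E\phi(0)^2=G(p_+)$ by translation invariance, and \eqref{grad} gives
\[
\sigma(s)\le sG(p_+)+c(p_+)[1+4dG(p_+)].
\]
For the lower bound, the MST contains a spanning tree of each $p_-$-open cluster
$\cal K$. The energy of any $\psi$ on that tree is at least
$k\sum_{\cal K}(\psi-\bar\psi)^2$, where $k=c(p_-)/|{\cal K}|^2$. Adding
$s\sum_{\cal K}(\psi-x_1)^2$ and minimizing gives
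$[ks/(k+s)]\sum_{\cal K}(x_1-\bar x_1)^2$. Averaging per site,
\[
\sigma_{\rm MST}(s)/s\ge G(p_-)-s\,\E|{\cal K}|^4/c(p_-).
\]
By \eqref{sub}, $\E|{\cal K}|^4\le b^C$, so the last term is $o(1)$.\done

The MST therefore has no dc plateau, and $\tilde\sigma$ cannot be defined on it.
Part (ii) is a rigorous form of the cluster approximation [11], and it constrains
$d_f$. Suppose that $G(p)=(p_c-p)^{-\zeta+o(1)}$. Then
$\sigma(s)/s=b^{(1-\gamma)\zeta+o(1)}$ at $\ln s=b^\gamma$, for $0<\gamma<1$.
Moreover $\ln\tilde\sigma\sim\ln s$ there, by the bounds on $\sigma(0)$ in
Theorem 2. Equation \eqref{SD} asserts that $\sigma(s)/s$ is proportional to
$(\ln\tilde\sigma)^{-2/d_f}$. If this holds within a bounded factor at two values
of $\gamma$, then
\[
d_f=2/\zeta .
\]
Scaling theory, which we do not prove, gives $\zeta=2\nu-\beta_p$ for $d<6$ [12].
Here $\nu$ and $\beta_p$ are the correlation-length and order-parameter exponents.
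This yields $d_f=72/91\simeq0.79$ in two dimensions and, with the estimates of
[13], $d_f\simeq1.50$ in three. These values concern the asymptotic tail, and a
fit at moderate $\tilde\omega$ may give a different effective exponent.

Universality thus needs an argument that does not pass through the tree.

\stmt{Theorem 2}{Assume \eqref{hyp}, and fix $0<\gamma<\alpha/(1+\alpha)$. There is
$\kappa>0$ such that, for all large $b$,
\begin{equation}\label{main}
\Big|\frac{\sigma(s)}{\Sigma_b(s)}-1\Big|\le b^{-\kappa}
\qquad\mbox{whenever}\quad{\rm Re}\,s\ge0,\quad|s|\le\exp(b^\gamma).
\end{equation}
Moreover $b^{-C}\le\sigma(0)\le b^C$, and $\sigma(s)\le(1+b^{-\kappa})\sigma(0)$ for
$0\le s\le\exp(-b^\gamma)$.}

No parameter is fitted in \eqref{main}. The range contains the entire crossover
from dc to ac conduction, since at its upper end $\ln\tilde\sigma\sim b^\gamma$.

The proof rests on four lemmas. The first is a supercritical counterpart of
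\eqref{sub}. Given $n$, call $x$ {\it $p$-long} if a $p$-open path joins it to
$\partial B_{3n}(x)$. Let ${\cal G}_n(p)$ be the event that $B_{n/2}$ contains a
$p$-long site, and that any two $p$-long sites of $B_n$ are joined by a $p$-open
path in $B_{2n}$.

\stmt{Lemma 1}{After enlarging $A=A(d)$, we have
$\Pp({\cal G}_n(p))\ge1-\exp(-n^{1/A})$ whenever $0<\epsilon\le1/2$,
$p_c+\epsilon\le p\le1$ and $n\ge\epsilon^{-A}$.}

The proof runs Feng's method [7] above $p_c$. Step 3 uses his symmetry argument
and a record scale as in [14], and Step 4 uses standard devices [9,15]. The
correlation length is also a subject of [8], and we claim no priority for this
lemma.

\medskip
\pf A {\it connected set} will mean a fixed lattice-connected set of sites, not
necessarily open. Declaring the bonds inside a connected set $\Gamma$ open in
(F2) gives, in any finite region,
\begin{equation}\label{F}
\Pp(\Gamma\con X,\ \Gamma\ncon Z)\le\max_{\Gamma'}\Pp(\Gamma'\ncon Z)^{1/3},
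\end{equation}
where $\Gamma'$ runs over connected sets that contain $\Gamma$ and meet $X$. Let
$D_R(y)$ be the ball in the Euclidean norm $\|\cdot\|$, and $D_R=D_R(0)$. Call a
connected set {\it $R$-large} if its Euclidean diameter is at least $R/2$. Put
\[
f(R)=\max\{\Pp(\Gamma\ncon D_R\mbox{ in }D_{4R}):\ \Gamma\subset D_{3R}\mbox{ is $R$-large}\}.
\]
All scales $R$ below are large integers.

{\it Step 1: tubes.} Let $\|y_{i+1}-y_i\|\le R$ for $0\le i<N$, and let
$W=\bigcup_{i=0}^ND_{4R}(y_i)$. An $R$-large set that meets $D_R(y_i)$ has an
$R$-large subset in $D_{2R}(y_i)\subset D_{3R}(y_{i+1})$. Apply \eqref{F} in $W$
with $X=D_R(y_i)$ and $Z=D_R(y_{i+1})$, and sum over $i$. For every $R$-large
$\Gamma\subset W$ that meets $D_R(y_0)$, we obtain
\begin{equation}\label{tube}
\Pp(\Gamma\ncon D_R(y_N)\mbox{ in }W)\le Nf(R)^{1/3}.
\end{equation}

{\it Step 2: amplification.} Take six points, at least $1/20$ apart, in the
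closed ball of radius 3 in $\mathbb R^d$. Disjoint polygonal arcs join them to the
ball of radius $1/2$, inside the ball of radius $7/2$. By compactness, the arcs can
be chosen with lengths at most $C$ and mutual distances at least $1/C$. Hence, for a
large integer $M=M(d)$, every $MR$-large subset of $D_{3MR}$ is linked to $D_{MR}$
by six disjoint tubes in $D_{4MR}$, each with $N\le CM$. Independence and
\eqref{tube} give
\[
f(MR)\le C_1f(R)^2,\qquad C_1=C_1(d)\ge1.
\]
So $f(R_0)\le1/(eC_1)$ implies $f(M^kR_0)\le\exp(-2^k)$.

{\it Step 3: a starting scale.} Fix a small $a>0$ and a large $h_0$, depending on
$d$. Let $h$ maximize $t^a\pi_p(t)$ over
$1\le t\le\lceil h_0(2/\theta(p))^{1/a}\rceil$. Then
$h_0<h\le C\epsilon^{-1/a}$, and $\pi_p(t)\le(h/t)^a\pi_p(h)$ for $1\le t\le h$.

Put $m=\lfloor h/(4d)\rfloor$ and take sites $z_0,\dots,z_m$ with
$|z_i-z_j|\ge|i-j|$. Let $Y$ count the events
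${\cal A}_i=\{z_i\con\partial B_h(z_i)\}$ that occur. Disjoint boxes are
independent, so
$\Pp({\cal A}_i\cap{\cal A}_j)\le\pi_p(\lfloor|i-j|/3\rfloor)^2$. Therefore
\[
\frac{\E Y^2}{(\E Y)^2}\le\frac1{(m+1)^2}\sum_{i\ne j}
\Big(\frac{6h}{|i-j|}\Big)^{2a}+Ch^{2a-1},
\]
which tends to 1 as $a\to0$ and $h_0\to\infty$.

Let $F$ be the part of a face of $B_h$ that lies in a closed orthant. Let $\cal D$ be
the event that no $z_i$ is joined to $z_i+F$ in $B_h(z_i)$. For decreasing events,
$\Delta_i(\cdot)=\Pp(\cdot)-\Pp(\cdot\mid{\cal A}_i)$ is nonnegative by FKG. By
inclusion--exclusion it is then subadditive under intersection. The $N_0=2^dd!$
images of $\cal D$ under the lattice symmetries fixing $z_i$ have the same
$\Delta_i$. Their intersection excludes ${\cal A}_i$ and has probability at least
$\Pp({\cal D})^{N_0}$. Thus $\Pp({\cal D})^{N_0}\le N_0\Delta_i({\cal D})$.
Multiplying by $\Pp({\cal A}_i)$ and summing,
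\[
\Pp({\cal D})^{N_0}\,\E Y\le N_0\,\E[1_{\cal D}(\E Y-Y)]\le N_0\sqrt{{\rm Var}\,Y}.
\]
Hence $\Pp({\cal D})\le\delta$, where $\delta$ can be made as small as we wish.

Now let $R_0=d^2h$. Suppose that an $R_0$-large set contains a site $z$ with
$R_0<\|z\|\le3R_0$. It then contains sites $z_i$ with $|z_i-z|=i$, $0\le i\le m$.
Choose $F$ so that $w\cdot z\le-h\|z\|/\sqrt d$ for all $w\in F$. Then
$\|z+w\|\le\|z\|-h/(2\sqrt d)$, and so $\|z_i+w\|\le\|z\|-h/(4\sqrt d)$. All the
boxes $B_h(z_i)$ lie in $D_{4R_0}$. Apply \eqref{F} to successive balls whose radii
decrease from $3R_0$ to $R_0$ in at most $C$ steps, each at most $h/(4\sqrt d)$.
This gives $f(R_0)\le C\delta^{1/3}\le1/(eC_1)$.

{\it Step 4: shells.} Fix a small $\eta=\eta(d)$ and choose $R=M^kR_0$ in
$(n^\eta/M,n^\eta]$. For large $A$ we have $\theta(p)\ge1/R$ and
$f(R)\le\exp(-n^{\eta'})$, with $\eta'=\eta'(d,\eta)>0$.

For $1\le t\le4R$, some site on any prescribed face of $B_t$ is joined to $0$ in
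$B_t$ with probability at least $\theta(p)/|\partial B_t|\ge R^{-C}$. By reflection
in that face and FKG, $0\con\pm2te_j$ in $B_{3t}$ with probability at least
$R^{-C}$. At most $d$ such moves and $d$ single bonds join $0$ to any prescribed
site of $B_R$ within $B_{3R}$, again with probability at least $R^{-C}$.

Let $n\le\rho\le2n$, $t=4R$ and $x,y\in\partial B_\rho$. We join $x$ to $y$ by bonds
of $B_{\rho+2t+1}$ that are not bonds of $B_\rho$. One outward bond and one
translate of $B_t$ join $x$, with probability at least $R^{-C}$, to a fixed site
$x'\in\partial B_{\rho+t+1}$. Define $y'$ likewise. Take a tube from $x'$ to $y'$
along that surface, with $N\le Cn$. Apply \eqref{F} with $\Gamma=\{x'\}$ and
$X=W\setminus D_{R/2}(x')$, and then \eqref{tube}:
\[
\Pp(x'\con D_R(y')\mbox{ in }W)\ge\theta(p)-[Nf(R)^{1/3}]^{1/3}\ge1/(2R).
\]
So some fixed site of $D_R(y')$ is reached with probability at least $R^{-C}$, and
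the previous paragraph joins that site to $y'$. By FKG, $x$ and $y$ are joined with
probability at least $R^{-C_2}$, where $C_2$ does not depend on $\eta$.

Reveal the $\lfloor n/(2t+1)\rfloor$ shells between $B_n$ and $\partial B_{2n}$ in
turn. Two given sites of $B_n$ both reach $\partial B_{2n}$ without being joined
with probability at most $\exp[-nR^{-C_2-1}/C]$. For $\eta=1/(2C_2+2)$ this is at
most $\exp(-\sqrt n/C)$, and we sum over the pairs of sites. Finally, apply
\eqref{tube} to $\Gamma=D_R$ and a straight tube of length $4n$. It produces a
$p$-long site in $B_{n/2}$, except with probability $Cnf(R)^{1/3}$.\done

The next two lemmas show that the rates of very fast and very slow bonds do not
matter. Call a nonincreasing profile $c\ge0$ {\it admissible} if
\[
c\le e^{C_0b},\qquad c(p_c-1/b)\le3,\qquad c(p_c+1/b)\ge1/3,
\]
where $C_0$ is fixed. The profiles defined by \eqref{hyp} are admissible for large
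$b$. Keeping one bond and its two ends in \eqref{var} shows that an admissible
profile satisfies
\begin{equation}\label{low}
\sigma[c](s)\ge\min(1,s)/C .
\end{equation}
We write $\wedge$ for the minimum and $\vee$ for the maximum.

\stmt{Lemma 2}{If $c$ is admissible, $M\ge3$ and $e^{-b}\le s\le e^b$, then
\[
\sigma[c](s)\le\exp[b^C(1+s)/M]\;\sigma[c\wedge M](s).
\]}

\pf Let $\psi$ be the minimizer for $c\wedge M$ and $\sigma_M$ the minimum. Take a
bond $e=xy$ with $c_e>M$ and $\psi(x)>\psi(y)$. It lies in a finite
$(p_c-1/b)$-open cluster $\cal K$. Sum \eqref{kir} over
$V=\{z\in{\cal K}:\psi(z)\ge\psi(x)\}$. The currents from $V$ to
${\cal K}\setminus V$ are nonnegative and include $J_{xy}$, so
\[
|J_e|\le\sum_{e'\in\partial\cal K}|J_{e'}|+s\sum_{z\in\cal K}|\phi(z)| .
\]
Here $\partial\cal K$ consists of the bonds leaving $\cal K$, whose rates are at
most 3.

Put $n=\lceil b^{2A}\rceil$. By the Cauchy--Schwarz inequality, the event that
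$\cal K$ stays within distance $n$ of $e$ contributes at most
$Cn^{2d}(1+s)\sigma_M$ to $\E[J_e^2;c_e>M]$. The opposite event has probability at
most $e^{-b^2}$ by \eqref{sub}. Its contribution is smaller, because
$|J_e|\le e^{O(b)}$ and \eqref{low} holds. Using $\psi$ as a trial field at larger
$M$, we find
\[
\frac{d\sigma_M}{dM}\le M^{-2}\sum_j\E[J_{0e_j}^2;\,c_{0e_j}>M]
\le\frac{b^C(1+s)}{M^2}\,\sigma_M
\]
almost everywhere. Since $\sigma_M$ is locally Lipschitz, we may integrate from $M$
to infinity.\done

Slow bonds are more delicate. For $d\ge3$ the infinite cluster just above $p_c$ does
not enclose the finite clusters, so the maximum principle does not directly control
their potential. We use instead an energy estimate on surfaces adapted to the labels.

\stmt{Lemma 3}{Let $\Lambda=b^K$, with $K$ fixed and large enough in terms of $d$.
Every admissible $c\le\Lambda$ satisfies
$\sigma[c\vee\Lambda^{-1}](0)\le(1+1/b)\,\sigma[c](0)$.}

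\pf For $0<\lambda\le1/\Lambda$, put the rates $c\vee\lambda$ on a large torus. Let
$\psi=x_1+\phi$, with $\phi$ periodic, minimize the energy, and let $\sigma_\lambda$
be its expected energy per site. We shall prove
\begin{equation}\label{weak}
\sum_j\E(\nabla_j\psi)^2\le[b\ln(1/\lambda)]^C\sigma_\lambda ,
\end{equation}
with $C$ independent of $K$. This gives
$d\ln\sigma_\lambda/d\lambda\le[b\ln(1/\lambda)]^C$, whose integral from any
$\lambda_0>0$ to $1/\Lambda$ is below $1/(2b)$ for large $K$. For independent,
identically distributed rates bounded away from zero and infinity, the torus
conductivity converges to \eqref{var} at $s=0$ as the torus grows [16]. Also
$\sigma[c\vee\lambda_0](0)\downarrow\sigma[c](0)$ as $\lambda_0\downarrow0$, directly
from \eqref{var}. Thus \eqref{weak} implies the lemma.

Set $p_0=p_c+1/b$, $n=\lceil[b\ln(1/\lambda)]^A\rceil$ and $R=n^{2d+2}$. Let $\cal G$
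be the event that ${\cal G}_n(p)$ holds around every site of $B_R$ for every
$p\ge p_0$. The configuration changes only at the values $p=U_e$. Given $U_e=p$, it is
$p$-percolation conditioned on $e$ being open. Lemma 1 and a union bound therefore
give $\Pp({\cal G}^c)\le CR^{2d}\lambda^b$.

Suppose that $\cal G$ holds, and let $\cal C$ be the set of $p_0$-long sites of $B_R$.
Chaining overlapping boxes joins all these sites in $B_{2R}$ by bonds of rate at least
$1/3$. Hence
\begin{equation}\label{osc}
(\max_{\cal C}\psi-\min_{\cal C}\psi)^2\le CR^d\,{\cal E}(\psi;B_{2R}).
\end{equation}
The function $w=(\psi-\max_{\cal C}\psi)\vee0$ is subharmonic and vanishes on $\cal C$.
We show that it is small near the origin.

Call a bond $e$ {\it short} if its $U_e$-open cluster has diameter below $6n$. A path
of short bonds lies in that cluster for its bond of largest label, so it too has
diameter below $6n$. For $2n\le r\le R-9n$, let $V$ consist of $B_r$ and all sites
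reached from it by short bonds. Then $V\subset B_{r+6n}$. Multiplying the
subharmonicity inequality by $w$ and summing over $V$ gives
\[
{\cal E}(w;V)\le\sum_{x\in V,\,y\notin V}c_{xy}w(x)[w(y)-w(x)]
\le\sum_{x\in V,\,y\notin V}c_{xy}w(y)^2 .
\]
A bond $e=xy$ in this sum is not short, so $y$ is $U_e$-long. If $U_e\le p_0$, then
$w(y)=0$. Otherwise, $\cal G$ provides a $U_e$-open path from $y$ to $\cal C$ in
$B_{2n}(y)$, and all its rates are at least $c_e$. In both cases
$c_ew(y)^2\le Cn^d{\cal E}(w;B_{2n}(y))$.

With $H(r)={\cal E}(w;B_r)$, it follows that
\[
H(r-2n)\le Cn^{2d}\,[H(r+9n)-H(r-2n)].
\]
Iteration yields $H(n)\le e^{-n/C}{\cal E}(\psi;B_R)$. Since $w$ vanishes somewhere in
$B_{n/2}$, for $|x|\le1$ we have
$w(x)^2\le Cn\lambda^{-1}H(n)\le{\cal E}(\psi;B_R)$. The same argument applies to
$-\psi$. Together with \eqref{osc}, this gives
$(\nabla_j\psi)^2\le CR^d{\cal E}(\psi;B_{2R})$ on $\cal G$. So $\cal G$ contributes at
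most $CR^{2d}\sigma_\lambda$ to \eqref{weak}.

To treat ${\cal G}^c$, resample the labels in $B_{2R}$, obtaining rates $c^*$ and a
minimizer $\psi^*$. The latter is independent of $\cal G$ and has the law of $\psi$.
Harmonicity gives
\[
\sum_ec_e[\nabla_e(\psi-\psi^*)]^2
=\sum_{e\subset B_{2R}}(c_e^*-c_e)\,\nabla_e\psi^*\,\nabla_e(\psi-\psi^*).
\]
Hence $(\nabla_j\psi)^2\le(2\Lambda/\lambda)^2\sum_{e\subset B_{2R}}(\nabla_e\psi^*)^2$.
The contribution of ${\cal G}^c$ is therefore at most
$CR^d\lambda^{-5}\Pp({\cal G}^c)\sigma_\lambda\le\sigma_\lambda$.\done

It remains to connect small positive frequencies with zero frequency. The following is
a lattice version of the high-contrast homogenization theorem of Armstrong and Kuusi
[17]. Their work is set in the continuum, so we give a proof, following their
coarse-graining strategy.

\stmt{Lemma 4}{Let the rates be independent and identically distributed in
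$[1/\Lambda,\Lambda]$, and let $1/\Lambda\le\delta\le1/C$. Then
$\sigma(s)\le(1+C\sqrt\delta)\,\sigma(0)$ for
$0\le s\le\exp(-C\delta^{-1}\ln^2\Lambda)$.}

\pf Regard the bonds as wires. A prime denotes the derivative along a wire, so $x_j'$
is the indicator of direction $j$. An $\ell$-cube $q$ is a lattice translate of
$[-\frac12,\ell-\frac12]^d$, and $\av{\cdot}_q$ is $\ell^{-d}$ times the integral over
its wires.

Let $u_j$ be harmonic in $q$ and equal to $x_j$ on $\partial q$. Let $v_j$ solve the
Neumann problem $\av{cv_j'w'}_q=\av{x_j'w'}_q$ for all $w$. Both have energy at most
$\Lambda$ per site. Also
\begin{equation}\label{id}
\av{cu_1'v_1'}_q=1,\qquad\av{cu_j'w'}_q=\av{cx_j'w'}_q\quad\mbox{for harmonic }w.
\end{equation}
Put $a_\ell=\E\av{cu_j'^2}_q$ and $r_\ell=\E\av{cv_j'^2}_q$. By lattice symmetry these
do not depend on $j$, and $\E\av{x_j'v_1'}_q=r_\ell\delta_{j1}$. We have
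\begin{equation}\label{sand}
1/r_\ell\le\sigma(0)\le\sigma(s)\le a_\ell+s\ell^2 .
\end{equation}
For the first inequality, insert multiples of a linearly interpolated trial field in
$\av{cv_1'^2}_q\ge2\av{x_1'w'}_q-\av{cw'^2}_q$ and take expectations. For the last,
patch together the functions $u_1-x_1$, which are bounded by $\ell$, and average over
the $\ell^d$ tilings. It thus suffices to find $\ell\le\exp(C\delta^{-1}\ln^2\Lambda)$
with $a_\ell r_\ell\le1+C\sqrt\delta$.

Let $k=\lceil\Lambda^4\rceil$, $m=k^2\ell$ and $L=k^3\ell$. Write $u,v$ for the
functions $u_1,v_1$ of an $L$-cube $Q$. From now on $u_j,v_j$ denote the functions
patched together from its $\ell$-cubes, and $\av{\cdot}=\av{\cdot}_Q$. Expanding the
squares gives
\[
\E\av{c(u'-u_1')^2}=a_\ell-a_L,\qquad\E\av{c(v'-v_1')^2}=r_\ell-r_L .
\]
So $a_\ell$ and $r_\ell$ decrease along $\ell=k^{3i}$, while
$1\le a_\ell r_\ell\le\Lambda^2$. Some $i\le C\delta^{-1}\ln\Lambda$ therefore has
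$a_\ell r_\ell\le(1+\delta)a_Lr_L$. Fix this $\ell$, and write $a=a_\ell$, $r=r_\ell$.
Then
\begin{equation}\label{flat}
\E\av{c(u'-u_1')^2}\le\delta a,\qquad\E\av{c(v'-v_1')^2}\le\delta r .
\end{equation}

Let $\varphi$ be a fixed nonnegative smooth bump of mean 1, rescaled to $Q$ and
vanishing on $\partial Q$. Let $h=v-rx_1$, normalized to have mean zero over the sites.
As $u$ is harmonic,
\begin{equation}\label{three}
0=\av{cu'(\varphi h)'}=\av{\varphi cu'v'}-r\av{\varphi cu'x_1'}+\av{h\varphi'cu'} .
\end{equation}
In the first two terms replace $\varphi$ by its mean on each $\ell$-cube, at a cost
$O(\Lambda^2/k^3)$. By \eqref{id} and \eqref{flat}, their combined expectation is
$1-ar+O(\sqrt\delta\,ar)$. We show that the third term, $I$, has expectation
$O(\sqrt\delta\,ar)$.

We have $\av{h'^2}\le4\Lambda^2$ and $\av{(cu')^2}\le\Lambda^2$. Poincar\'e's inequality
gives $|I|\le C\Lambda^2$. It also lets us replace $h$ on each $m$-cube by its mean
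$\hat h$ over the sites, and $\nabla\varphi$ by a constant, at a cost $C\Lambda^2/k$.

Let $\cal H$ be the event that $\av{cu_j'^2}_q\le2a$ and $\av{cv_j'^2}_q\le2r$ for every
$j$ and every $m$-cube $q$ of $Q$. Nonadjacent $\ell$-cubes are independent, so
Chebyshev's inequality gives $\Pp({\cal H}^c)\le C\Lambda^4k^{-d}$. On $\cal H$,
\eqref{id} gives $\av{cu'x_j'}_q^2=\av{cu'u_j'}_q^2\le2a\av{cu'^2}_q$. Consequently
\begin{equation}\label{I}
\E|I|\le CaL^{-1}\big(\E[1_{\cal H}\av{\hat h^2}]\big)^{1/2}+C\Lambda^{-2}.
\end{equation}

For adjacent $m$-cubes $q$ and $q^+=q+me_j$, integration along the wires gives
\[
[\hat h(q^+)-\hat h(q)]/m=\av{\tau x_j'h'}_q+\av{\tau x_j'h'}_{q^+}.
\]
Here $0\le\tau\le1$ is a deterministic tent-shaped weight, which varies by $O(k^{-2})$
on each $\ell$-cube. Make $\tau$ constant on $\ell$-cubes. The squared error, averaged
over $q$, is $O(\Lambda^2k^{-4})$. On an $\ell$-cube $q_0$,
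\[
\av{x_j'h'}_{q_0}=\av{cv_j'(v'-v_1')}_{q_0}+\big[\av{x_j'v_1'}_{q_0}-r\delta_{j1}\big].
\]
On $\cal H$ the weighted average of the first terms has square at most
$Cr[\av{c(v'-v_1')^2}_q+\av{c(v'-v_1')^2}_{q^+}]$. The bracketed terms are centered and
bounded by $2\Lambda$, so their weighted average has variance $O(\Lambda^2k^{-2d})$.
Poincar\'e's inequality on the array of $k^d$ cubes, with \eqref{flat}, yields
\[
\E[1_{\cal H}\av{\hat h^2}]\le CL^2(\delta r^2+\Lambda^2k^{-4}).
\]
By \eqref{I}, $\E|I|\le C\sqrt\delta\,ar$. Equation \eqref{three} now gives
$ar-1\le C\sqrt\delta\,ar$, and hence $ar\le1+C\sqrt\delta$.\done

\noindent{\it Proof of Theorem 2.} Put $S=\exp(b^\gamma)$, and write
$[c]_M=(c\wedge M)\vee M^{-1}$ for a truncated profile.

First let $1/S\le s\le S$ and $M=S^2$. By Lemma 2, replacing $c$ by $c\wedge M$ changes
$\sigma(s)$ by a factor $1+O(b^C/S)$. By \eqref{grad}, raising all rates to at least
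$1/M$ then adds at most $M^{-1}[1+4d\sigma(s)/s]$. By \eqref{low} this is a relative
change $O(1/S)$. The same statements hold for the profile $e^{b(p_c-u)}$.

The two truncated profiles coincide for $|u-p_c|\ge3b^{\gamma-1}$. Elsewhere,
\eqref{hyp} shows that their ratio is $1+O(b^{\gamma(1+\alpha)-\alpha})$. Therefore
\begin{equation}\label{mid}
\sigma(s)/\Sigma_b(s)=1+O(b^{\gamma(1+\alpha)-\alpha})\qquad(1/S\le s\le S),
\end{equation}
and the exponent is negative.

Next take $\Lambda=b^K$ with $K=K(d)$ large, and $\delta=Cb^{-\gamma}\ln^2\Lambda$. Let
$\preceq$ denote inequality up to a factor $1+O(\sqrt\delta)$. Lemmas 2, 4 and 3, in
that order, give
\begin{align*}
\sigma(1/S)\le\sigma[c\vee\Lambda^{-1}](1/S)
&\preceq\sigma\big[[c]_\Lambda\big](1/S)\\
&\preceq\sigma\big[[c]_\Lambda\big](0)
\preceq\sigma[c\wedge\Lambda](0)\le\sigma(0).
\end{align*}
So $\sigma$ is constant on $[0,1/S]$ within a factor $1+O(b^{-\gamma/2}\ln b)$, and it
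lies between $1/(2\Lambda)$ and $2\Lambda$ there. The same is true of $\Sigma_b$. With
\eqref{mid}, this proves all the assertions for real $s$.

Finally, for $0\le\arg s\le2\pi/3$, every term in \eqref{spec} has its argument in
$[0,2\pi/3]$. Hence $|\sigma(s)|$ and $\sigma(|s|)$ agree within an absolute factor, and
likewise for $\Sigma_b$. The analytic function $\sigma/\Sigma_b-1$ is therefore bounded
by an absolute constant in this sector. Apply the two-constants theorem in
$\{\rho/2<|s|<2\rho,\ 0<\arg s<2\pi/3\}$, for $\rho\le S$. On the real side of this
region use the estimate just proved, with a slightly larger $\gamma$. Seen from
$|s|=\rho$, $0<\arg s\le\pi/2$, that side has harmonic measure bounded below by an
absolute constant. This gives \eqref{main} with a smaller $\kappa$. Complex conjugation
covers the lower quadrant.\done

The proof also shows which bonds matter. It applies to every admissible profile with
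the same truncation $[c]_{S^2}$. One may therefore delete all bonds with barriers above
$E_c+2b^\gamma/\beta$, and raise all barriers below $E_c-2b^\gamma/\beta$ to that value,
without affecting \eqref{main}. What remains is a slightly supercritical percolation
network. By Theorem 1, it cannot be reduced further to its minimum spanning tree.

On the square lattice $p_c=1/2$, and for uniform barriers $c_e$ and $1/c_e$ have the same
law. Duality [18] then gives $\Sigma_b(0)=1$. For every distribution satisfying
\eqref{hyp}, the dc conductivity in the original units is thus
$[1+O(b^{-\kappa})]e^{-\beta E_c}$, prefactor included.

We have not proved that the common curve, after rescaling, converges as $b\to\infty$.
That property is time--temperature superposition. Theorem 2 shows that it holds for all
distributions satisfying \eqref{hyp}, with the same limit, as soon as it holds for one
of them.

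\bigskip
\bigskip

\newcounter{refs}
\begin{list}{[\arabic{refs}]}{\usecounter{refs}\setlength{\rightmargin}{\leftmargin}}

\item M. Sahimi, {\it ac hopping conduction at extreme disorder takes place on the bond
invasion percolation cluster}, arXiv preprint (August 2022).

\item T.B. Schr{\o}der and J.C. Dyre, Phys. Rev. Lett. {\bf 101}, 025901 (2008);
J.C. Dyre and T.B. Schr{\o}der, Rev. Mod. Phys. {\bf 72}, 873 (2000).

\item S. Lohmann, Q.E. Fischer, J. Leiber, and P. Maass, arXiv:2601.07731;
T.B. Schr{\o}der, J.C. Dyre, and C. Scalliet, arXiv:2603.09027.

\item V. Ambegaokar, B.I. Halperin, and J.S. Langer, Phys. Rev. B {\bf 4}, 2612 (1971);
S. Ty\v{c} and B.I. Halperin, Phys. Rev. B {\bf 39}, 877 (1989);
P. Le Doussal, Phys. Rev. B {\bf 39}, 881 (1989).

\item A. Faggionato, arXiv:2301.06318.

\item Y. Feng, arXiv:2612.24674, Theorems 1 and 2.

\item Demin, {\it Polynomial one-arm decay and the correlation length in Bernoulli
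percolation}, Zenodo preprint (2026), as cited in [7].

\item G. Grimmett, {\it Percolation}, 2nd ed. (Springer, Berlin, 1999), Chapters 2, 5
and 7.

\item R. Lyons, Y. Peres, and O. Schramm, Ann. Probab. {\bf 34}, 1665 (2006).

\item I.P. Zvyagin, Phys. Status Solidi B {\bf 97}, 143 (1980); H. B\"ottger and
V.V. Bryksin, {\it Hopping Conduction in Solids} (Akademie-Verlag, Berlin, 1985).

\item Y. Gefen, A. Aharony, and S. Alexander, Phys. Rev. Lett. {\bf 50}, 77 (1983).

\item J. Wang, Z. Zhou, W. Zhang, T.M. Garoni, and Y. Deng, Phys. Rev. E {\bf 87},
052107 (2013).

\item H. Guo, X. Li, and Y. Zeng, arXiv:2612.50439.

\item R. Cerf, Ann. Probab. {\bf 43}, 2458 (2015).

\item P. Caputo and D. Ioffe, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 39}, 505
(2003).

\item S. Armstrong and T. Kuusi, Invent. Math. {\bf 242}, 895 (2025). For a sharper
continuum result see S. Armstrong, T. Kuusi, and A. Loher, arXiv:2609.27647.

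\item A.M. Dykhne, Sov. Phys. JETP {\bf 32}, 63 (1971); J. Marchant and R. Gabillard,
C. R. Acad. Sci. Paris B {\bf 281}, 261 (1975).

\end{list}

\noindent{\it Note on the numbering.} Citation [6] in the text refers to A. De Masi,
P.A. Ferrari, S. Goldstein, and W.D. Wick, J. Stat. Phys. {\bf 55}, 787 (1989).
Citations [7]--[18] refer, in order, to entries 6--17 of the list above, from Feng to
Dykhne.

\end{document}
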